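# Triangle Detection in $H$-Free Graphs Reduces to Counting Orthogonal Vectors

Claude

*Autonomous unpublished manuscript*

## Abstract

Abboud, Safier and Wallheimer hypothesized that Triangle Detection in $H$-free graphs has a strongly subcubic combinatorial algorithm whenever $H$ is $3$-colorable and contains at most one triangle. They showed that all other patterns are hard, and gave algorithms for patterns with special colorings. We prove three results that need no special coloring.

- For **every** pattern on the conjectured easy side, Triangle Detection in $H$-free graphs reduces combinatorially to counting orthogonal vectors (#OV) in arbitrarily small polynomial dimension. The reduction is exact and worst-case. We know of no such reduction for general graphs.
- For the same patterns, an unconditional combinatorial algorithm lists all but $n^{2-c}$ of the triangles that meet a given set of $m\le n^c$ vertices. It runs in $\tilde O(m^{1-1/(2\Delta^2)}n^2)$ time, where $\Delta\geq 2$ bounds the degrees of $H$.
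- For every triangle-free $3$-colorable $H$ on $k$ vertices, all but $n^{3-c}$ triangles of a graph with at most $n^{k-\varepsilon}$ copies of $H$ can be listed combinatorially in strongly subcubic time.

All three rest on an embedding lemma with polynomial bounds. The hypothesis itself remains open.

## 1 Introduction

Triangle Detection asks whether an $n$-vertex graph has three pairwise adjacent vertices. Fast matrix multiplication solves it in strongly subcubic time. The best "combinatorial" algorithms, which avoid such algebra, save a factor of only $2^{\Omega(\sqrt{\log n})}$ over brute force [AFKLM24, CLW26]. The BMM Conjecture asserts that no combinatorial algorithm saves a polynomial factor.

To understand what the hard instances look like, Abboud, Safier and Wallheimer [ASW26a] asked which forbidden subgraphs $H$ make the problem easy. Call a pattern *admissible* if it is $3$-colorable and contains at most one triangle. They proved that forbidding any other pattern leaves the problem as hard as in general, and proposed the converse.

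**Dichotomy Hypothesis** (algorithmic half, [ASW26a]). *For every admissible $H$, Triangle Detection in $H$-free graphs has a strongly subcubic combinatorial algorithm.*

Their algorithms, and the faster ones of [AASW26], peel off vertices of $H$ whose neighborhoods are monochromatic. Already on nine vertices there is an admissible pattern on which this process cannot start. This raises a more basic question.

**Question.** *Is there a polynomial algorithmic advantage that follows from forbidding an arbitrary admissible pattern?*

We answer this question positively. We do not prove the Dichotomy Hypothesis: our exact algorithm calls a subroutine for another problem, and our unconditional algorithms may miss a few triangles.

### 1.1 Our result for Triangle Detection in $H$-free graphs

In #OV, the input is two lists of at most $g$ vectors in $\{0,1\}^D$. The task is to count the pairs, one vector from each list, that have disjoint supports.

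**Theorem 1.** *Suppose that #OV can be solved in $O(g^{2-\eta}D^b)$ time for some constants $0<\eta\le1$ and $b\ge1$. Then, for every admissible $H$, all triangles of an $H$-free graph can be listed in $n^{3-\Omega(1)}$ time with probability $1-O(1/n)$. The reduction is combinatorial.*

Outside its calls to #OV, the reduction only samples vertices, scans sets and compares counts. We know of no combinatorial #OV algorithm this fast, and the moderate-dimension OV conjecture [GIKW17] rules one out. Theorem 1 is therefore a statement about where the difficulty lies. Every call reads only $n^{\varepsilon}$ bits per vertex, for $\varepsilon>0$ as small as we like, although the graph may carry $\Omega(n)$ bits per vertex.

The theorem also limits how the hypothesis could fail.

**Corollary 1.1.** *If the Dichotomy Hypothesis fails for even one admissible pattern, then #OV has no combinatorial $O(g^{2-\eta}D^{b})$-time algorithm. Moreover, a combinatorial subcubic reduction from general Triangle Detection to the $H$-free case, for any admissible $H$, would reduce BMM to #OV.*

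No combinatorial reduction from BMM to #OV is known to us. By the reductions of [ASW26b], Theorem 1 also gives Triangle Detection in *induced* $H$-free and *colored* $H$-free graphs.

### 1.2 An unconditional algorithm for lopsided instances

Suppose that we only want the triangles through a given set of $m$ vertices. This is the graph form of an $n\times m\times n$ Boolean matrix product, and brute force takes $O(mn^2)$ time.

**Theorem 2.** *Let $H$ be an admissible pattern with $k$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. There is a combinatorial algorithm that, given an $H$-free graph, a set of $m$ vertices and $0<\delta\le1/2$, lists all but at most $\delta n^2$ of the triangles through each of these vertices. It runs in time*
$$\tilde O\left(m^{1-\frac1{2\Delta^2}}\,n^2+mn\,\delta^{-O(k^2)}\right)$$
*and succeeds with probability $1-O(1/n)$.*

The saving depends only on the degrees of $H$, and not on its size. Taking $\delta=n^{-2c}$ for a small constant $c$ gives the following.

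**Corollary 1.2.** *For every admissible $H$ there is $c>0$ such that, for $m\le n^c$, all but $n^{2-c}$ of the triangles meeting $m$ given vertices of an $H$-free graph can be listed in $\tilde O(m^{1-1/(2\Delta^2)}n^2)$ time.*

In particular, for all but $n^{2-c}$ edges we decide correctly whether the edge forms a triangle with one of the $m$ vertices. Sampling does not achieve this, because an edge may have a single witness. Without the exceptions, the corollary would prove the Dichotomy Hypothesis, by splitting the vertex set into $n/m$ groups.

### 1.3 An $H$-sensitive algorithm

The second open question of [ASW26a] concerns graphs with few copies of $H$. Up to missed triangles, we answer it for all triangle-free admissible patterns.

**Theorem 3.** *For every triangle-free $3$-colorable $H$ on $k$ vertices there is $c>0$ with the following property. Given a graph with at most $\gamma n^k$ copies of $H$, where $1/n\le\gamma\le1$ is known, a combinatorial algorithm lists all but $n^{3-c}$ of its triangles in $\tilde O(\gamma^c n^3+n^{2.5})$ time, with probability $1-O(1/n)$.*

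| Condition on $H$ | Input | Triangles missed | Time | Result |
|---|---|---|---|---|
| Admissible | $H$-free | none | $n^{3-\Omega(1)}$, given fast #OV | Theorem 1 |
| Admissible | $H$-free, $m\le n^c$ marked vertices | $n^{2-c}$ | $\tilde O(m^{1-1/(2\Delta^2)}n^2)$ | Corollary 1.2 |
| Admissible, triangle-free | at most $\gamma n^k$ copies of $H$ | $n^{3-c}$ | $\tilde O(\gamma^cn^3+n^{2.5})$ | Theorem 3 |

**Paper organization.** Section 2 outlines the proofs, Section 3 discusses related work, and Section 4 fixes notation. Section 5 proves the embedding lemma and its two consequences. Section 6 proves Theorems 2 and 3, and Section 7 proves Theorem 1. Section 8 describes what remains open.

## 2 Technical Overview

### 2.1 Reusing witness sets

The *link* of a vertex $z$ is the graph of edges that form a triangle with $z$. Our basic step samples a few vertices in a link and computes their common neighborhood $Y$ there. It then uses $Y$ as a list of candidates for other edges $zx$, and scans $Y$ only if a quick test predicts $K$ times as many new triangles as a blind search would find. Such scans cost a $\tilde O(1/K)$ fraction of brute force in total.

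The step stops making progress only when the unlisted triangles are very few or are *spread*. Spread means that almost no tuple in a link has an unusually large common neighborhood.

### 2.2 Spread links contain every admissible pattern

Let $A,B,C$ be the color classes of $H$. We embed the bipartite graph $H[A\cup B]$ at random in the link of a single vertex $z$, and map all of $C$ to $z$. It remains to pull the vertices of $C$ apart.

The image of an edge may determine $z$. We show that, when the links are spread, the image of an *independent set* reveals very little about $z$. A vertex of $C$ that lies in no triangle has an independent neighborhood. Hence, if we resample its image given the images of its neighbors, it moves to a new vertex. This uses the assumption of at most one triangle directly, with no peeling order.

### 2.3 From almost all triangles to all of them

We enclose nearly all of $G$ in a *hull* $G'$, obtained from the complete graph by deleting $K^{O(1)}$ rectangles. Adjacency in $G'$ is an orthogonality condition in dimension $K^{O(1)}$. We then define a family of *candidates*, consisting of triangles of $G'$. It contains every true triangle within $G'$, and it has no spread subfamily.

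The algorithm above lists all but $\delta n^3$ candidates, where $1/\delta$ may be an arbitrarily large power of the dimension. Finally, #OV counts the candidates in each small block. We rescan only the few blocks whose count disagrees with our list.

## 3 Related Works

**Triangle Detection in $H$-free graphs.** The problem was introduced in [ASW26a]. The same authors proved that the subgraph, induced and colored versions of the hypothesis are equivalent [ASW26b]. With Akmal, they improved and derandomized the algorithm for patterns that can be peeled, and proved lower bounds in terms of the density of $H$ [AASW26].

**Spreadness.** Finding dense rectangles inside common neighborhoods is the sifting technique of Kelley and Meka [KM23]. It was developed for graphs in [KLM24, AFKLM24, FHHK24, KL25, CLW26]. These works apply to all graphs. They make density increments by constant factors, and their bounds are quasipolynomial. For example, a saving of $2^{\Omega(d)}$ in [CLW26] uses $2^{O(d^2)}$ pieces. We allow polynomially large slack in the definition of spreadness and obtain polynomial bounds, at the price of forbidding a pattern.

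**Embedding.** Our first sampling step is dependent random choice [FS11]. Replacing a star by a bounded kernel is in the spirit of the densification of Conlon, Fox and Zhao [CFZ15]. Triangle-free patterns are also known to behave better than triangles in the blowup problem [GHW24]. A related question is which patterns must be abundant in graphs that are far from triangle-free [GSW23, GHIM23].

**Orthogonal vectors.** Deleting nearly empty rectangles and encoding the remaining pairs as orthogonal vectors is an idea of Larsen and Williams [LW17]. On its own it leaves a fraction of candidates that is inverse polynomial in the dimension $D$. This is too many for a $g^{2-\eta}\mathrm{poly}(D)$-time algorithm to help, and our embedding lemma removes this obstacle. Reductions to OV are known from clique problems with large clique size [ABDN18].

## 4 Preliminaries

The graph $G$ has vertex set $V$, with $|V|=n$, and is given by its adjacency matrix. Constants may depend on $H$. "With high probability" means with probability $1-n^{-c}$ for a constant $c$ as large as we wish.

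**The pattern.** A graph that is $H$-free is also free of the disjoint union $H+K_3$. Unless stated otherwise, we therefore assume that $H$ has exactly one triangle $T=\{u,v,w\}$ and $k\ge3$ vertices. Fix color classes $A\ni u$, $B\ni v$ and $C\ni w$, and let $F=H[A\cup B]$. Since $T$ is the only triangle:

- the neighborhood of each vertex outside $T$ is independent and contains at most one vertex of $T$;
- the only edge inside $N(w)$ is $uv$.

For a graph $\Gamma$ on $V$ and $\tau\in V^T$, let $\operatorname{ext}_\Gamma(\tau)$ be the fraction of maps $V(H)\setminus T\to V$ that, together with $\tau$, send every edge of $H$ not inside $T$ to an edge of $\Gamma$.

We use one known result: an $H$-free graph has $O(n^{3-1/k^2})$ triangles when $H$ is $3$-colorable [Erd64, AS16].

**Spreadness.** Let $Z\subseteq V$ be nonempty, $K\ge1$ and $0<\delta\le1$. Let $r:Z\times V\times V\to[0,1/\delta]$ have average $1$ and be symmetric in its last two arguments. Define
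$$S(z;x_1,\dots,x_t)=\mathbb E_{y\in V}\prod_{i=1}^t r(z,x_i,y),$$
with $S=1$ for $t=0$.

**Definition 4.1.** The function $r$ is *$(K,\delta)$-spread* if, for each $1\le t\le k$, we have $S\le K^t$ on all but at most a $\delta^{k^2}$ fraction of $Z\times V^t$. A set $R\subseteq Z\times V\times V$ of density $\rho$ is *$(K,\delta)$-spread* if $\rho\ge\delta$ and $1_R/\rho$ is $(K,\delta)$-spread.

We call $r$ or $R$ *symmetric* if $Z=V$ and it is invariant under all permutations of the three coordinates.

**Densities.** All our random variables take values in products of copies of $V$ and $Z$. If $X$ takes values in $\Omega$, its density is $p_X(x)=|\Omega|\Pr[X=x]$. We write
$$\langle X\rangle=p_X(X),\qquad \langle X\mid Y\rangle=\frac{\langle X,Y\rangle}{\langle Y\rangle}.$$
These are positive random variables. For every $E\subseteq\Omega$,
$$\Pr[X\in E\text{ and }\langle X\rangle\le M]\le M|E|/|\Omega|.\tag{1}$$

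For nonnegative random variables, $P\lesssim Q$ means the following: for every $\varepsilon>0$ there is a constant $c_\varepsilon$, depending only on $\varepsilon$ and $H$, such that $\Pr[P>c_\varepsilon Q]\le\varepsilon$. By the union bound, a bounded number of such inequalities can be chained or multiplied.

**Claim 4.2.** *If $q\ge0$ and $\mathbb E_x\,q(x,y)\le1$ for every $y$, where $x$ is uniform, then $q(X,Y)\lesssim\langle X\mid Y\rangle$. Consequently,*
$$\langle Y\rangle\lesssim\langle X,Y\rangle,\qquad \langle X\mid Y\rangle\lesssim\langle X,Y\rangle,\qquad \langle X\mid Y\rangle\lesssim\langle X,X'\mid Y,Y'\rangle.$$

*Proof.* The ratio $q(X,Y)/\langle X\mid Y\rangle$ has expectation at most $1$, so Markov's inequality applies. Taking $q=1$ shows that every density, conditional or not, is $\gtrsim1$. This gives the first two consequences. Taking $q$ to be the conditional density of $X$ given $Y$ shows that $\langle X\mid Y\rangle\lesssim\langle X\mid Y,Y'\rangle$. Multiplying by $\langle X'\mid X,Y,Y'\rangle\gtrsim1$ gives the third. ∎

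## 5 Embedding a Pattern in Spread Links

### 5.1 The embedding lemma

For a map $\varphi$ and a set $U$, write $\varphi_U$ for the tuple of images of $U$. Write $e(U\cap B,A)$ for the number of edges of $F$ with an endpoint in $U\cap B$.

**Lemma 5.1.** *Let $r$ be $(K,\delta)$-spread. There are a random $z\in Z$ and a random map $\varphi:V(F)\to V$ with the following properties.*

1. *For every edge $ij$ of $F$, the triple $(z,\varphi_i,\varphi_j)$ has density $r$. For every vertex $i$ of $F$, the pair $(z,\varphi_i)$ has density $S(\cdot\,;\cdot)$.*
2. $\langle z,\varphi\rangle\lesssim\delta^{1-k^2}$.
3. *For every $U\subseteq V(F)$,*
$$\langle z,\varphi_U\rangle\lesssim K^{1+|U|+2e(U\cap B,A)}\prod_{ij\in E(F[U])}r(z,\varphi_i,\varphi_j).$$
4. *If $r$ is symmetric, then $\langle\varphi_i,\varphi_{N_F(i)}\rangle\lesssim K^{k^2}$ for every vertex $i$ of $F$.*

Since $|A|+|B|\le k-1$, the exponent in item 3 is at most $k+(k-1)^2/2\le k^2$. The point of item 3 is that, for independent $U$, the bound does not involve $\delta$.

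*Proof.* Let $F^+$ be $F$ with a new vertex $*$ joined to all of $A$. It is bipartite, with sides $A$ and $B\cup\{*\}$, and its degrees are at most $k$. Sample as follows.

- Draw $(z,\varphi_*)$ with density $S(\cdot\,;\cdot)$.
- Independently for each $i\in A$, draw $\varphi_i$ with density $r(z,\varphi_*,\cdot)/S(z;\varphi_*)$.
- Independently for each $j\in B$, draw $\varphi_j$ from the conditional law of $\varphi_*$ given $(z,\varphi_{N_F(j)})$.

The tuple $(z,\varphi_j,\varphi_{N_F(j)})$ has the same law as $(z,\varphi_*,\varphi_{N_F(j)})$. Item 1 follows.

**A product bound.** Abbreviate $r_{ij}=r(z,\varphi_i,\varphi_j)$. Suppose that $j=*$ and $I\subseteq A$, or that $j\in B$ and $I=N_F(j)$. Since $S(z;\varphi_j)=\langle z,\varphi_j\rangle\gtrsim1$,
$$\langle z,\varphi_j,\varphi_I\rangle=S(z;\varphi_j)^{1-|I|}\prod_{i\in I}r_{ij}\lesssim S(z;\varphi_j)\prod_{i\in I}r_{ij}.$$
Let $W\subseteq V(F^+)$ contain $*$ and all neighbors of $W\cap B$. By construction,
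$$\langle z,\varphi_W\rangle=\langle z,\varphi_*,\varphi_{W\cap A}\rangle\prod_{j\in W\cap B}\langle\varphi_j\mid z,\varphi_{N_F(j)}\rangle.$$
Claim 4.2 bounds each conditional density by the corresponding joint density. Hence
$$\langle z,\varphi_W\rangle\lesssim\prod_{j\in W\setminus A}S(z;\varphi_j)\prod_{ij\in E(F^+[W])}r_{ij}.\tag{2}$$
For $W=V(F^+)$ there are at most $(|A|+1)(|B|+1)\le k^2-1$ factors, each at most $1/\delta$. So the tuple of all sampled variables, and each of its subtuples, has density $\lesssim\delta^{1-k^2}$. This proves item 2.

**Stars are bounded.** For every $I\subseteq V(F^+)$ with $|I|\le k$, we claim that
$$S(z;\varphi_I)\lesssim K^{|I|}.\tag{3}$$
Fix $\varepsilon>0$. By (1), spreadness and the bound just proved,
$$\Pr[S(z;\varphi_I)>K^{|I|}]\le\varepsilon+c_\varepsilon\delta^{1-k^2}\delta^{k^2}=\varepsilon+c_\varepsilon\delta.$$
If $\delta\le\varepsilon/c_\varepsilon$, this is at most $2\varepsilon$. Otherwise, $S\le\delta^{-k}\le(c_\varepsilon/\varepsilon)^k$ everywhere. In both cases (3) follows. When $Z=V$, the same argument gives $S(\varphi_i;\varphi_I)\lesssim K^{|I|}$ for $i\notin I$.

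**Proof of item 3.** Put $A'=N_F(U\cap B)\setminus U$ and $W=U\cup A'\cup\{*\}$. Write $N_W$ for neighborhoods in $F^+[W]$. Define, with the convention $0/0=0$,
$$q=\frac{\prod_{i\in U\cap A}r_{i*}}{S(z;\varphi_{U\cap A})}\cdot\prod_{i\in A'}\frac{\prod_{j\in N_W(i)}r_{ij}}{S(z;\varphi_{N_W(i)})}.$$
Fix $z$ and $\varphi_U$, and average $q$ uniformly, first over $\varphi_{A'}$ and then over $\varphi_*$. The result is at most $1$. Claim 4.2 therefore gives $\langle z,\varphi_U\rangle\lesssim\langle z,\varphi_W\rangle/q$.

Every edge of $F^+[W]$ that is not inside $U$ occurs exactly once in the numerator of $q$. These factors cancel against (2), leaving
$$\langle z,\varphi_U\rangle\lesssim\prod_{j\in W\setminus A}S(z;\varphi_j)\cdot S(z;\varphi_{U\cap A})\cdot\prod_{i\in A'}S(z;\varphi_{N_W(i)})\cdot\prod_{ij\in E(F[U])}r_{ij}.$$
Now apply (3). The first two factors contribute $K^{1+|U|}$. Every vertex of $A'$ is adjacent to $*$ and to at least one vertex of $U\cap B$. So $\sum_{i\in A'}|N_W(i)|\le2e(U\cap B,A)$, which proves item 3.

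**Proof of item 4.** Let $P$ be the side of $F^+$ that contains $i$, and let $Q$ be the other side. Write $N^+$ for neighborhoods in $F^+$, and put
$$q=\frac{\prod_{j\in N^+(i)}r_{ij}}{S(\varphi_i;\varphi_{N^+(i)})}\cdot\prod_{p\in P\setminus\{i\}}\frac{\prod_{j\in N^+(p)}r_{pj}}{S(z;\varphi_{N^+(p)})}.$$
Average first over $\varphi_{P\setminus\{i\}}$ and then over $z$. By the symmetry of $r$, the result is at most $1$. The numerator contains every edge of $F^+$ once. Dividing (2), with $W=V(F^+)$, by $q$ and bounding the stars gives
$$\langle\varphi_i,\varphi_Q\rangle\lesssim K^{|B|+1+e(F^+)}\le K^{k^2}.$$
Since $N_F(i)\subseteq Q$, item 4 follows. ∎

### 5.2 Few vertices have a spread link

Call a vertex $z$ *$(K,\delta)$-spread* if there is a $(K,\delta)$-spread set $R_z\subseteq\{z\}\times V\times V$ all of whose triples are triangles of $G$.

**Lemma 5.2.** *Let $H$ have maximum degree at most $\Delta$, where $\Delta\ge2$. There is a constant $c_H$ such that an $H$-free graph on $n\ge c_H\delta^{-k^2}$ vertices has at most $c_HK^{2\Delta^2-1}$ vertices that are $(K,\delta)$-spread.*

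*Proof.* Let $Z$ be the set of these vertices, and assume it is nonempty. Let $r(z,\cdot,\cdot)$ be the indicator of $R_z$ divided by its density. Then $r$ is $(K,\delta)$-spread. Take $(z,\varphi)$ from Lemma 5.1, and map $w$ to $z$. Independently for each $\ell\in C\setminus\{w\}$, draw an image $z_\ell$ from the conditional law of $z$ given $\varphi_{N(\ell)}$.

By item 1, the edges of $F$ go to edges of $G$, and $z$ is adjacent to every $\varphi_i$. Since $(z_\ell,\varphi_{N(\ell)})$ has the law of $(z,\varphi_{N(\ell)})$, we have a homomorphism from $H$ to $G$. It remains to bound the probability of a collision.

For $\ell\in C\setminus\{w\}$, the set $N(\ell)$ is independent, and each of its vertices in $B$ has at most $\Delta-1$ neighbors in $A$. By item 3,
$$\langle z_\ell\mid\varphi_{N(\ell)}\rangle\lesssim K^{1+\Delta+2\Delta(\Delta-1)}\le K^{2\Delta^2-1}.$$
Choose a constant $c$ such that, with probability at least $1/2$, all these conditional densities are at most $cK^{2\Delta^2-1}$ and $\langle z,\varphi\rangle\le c\delta^{-k^2}$. Call this event $\mathcal E$.

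Given all the other images, the law of $z_\ell$ depends only on $\varphi_{N(\ell)}$. So the probability that $\mathcal E$ holds and $z_\ell$ equals the image of another specified vertex is at most $cK^{2\Delta^2-1}/|Z|$. By (1), the probability that $\mathcal E$ holds and two specified coordinates of $(z,\varphi)$ coincide is at most $c\delta^{-k^2}/n$.

Since $G$ is $H$-free, a collision always occurs. Hence
$$\frac12\le ck^2\left(\frac{K^{2\Delta^2-1}}{|Z|}+\frac{\delta^{-k^2}}n\right).$$
The lemma follows with $c_H=4ck^2$. ∎

### 5.3 A counting lemma

When all links are spread together, we can count extensions with a bound that does not depend on $\delta$. For $R\subseteq V^3$, the *shadow* $\partial R$ is the graph of pairs that lie in a triple of $R$.

**Lemma 5.3.** *Let $a=k^22^k$. There is a constant $c'_H\ge1$ such that the following holds with $M=c'_HK^a$. For every symmetric $(K,\delta)$-spread set $R$ of triples of distinct vertices, there is a measure $\mu$ on $R$ of total mass at most $1$ such that:*

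- *in each coordinate, $\mu$ gives every vertex mass at most $M/n$;*
- $\sum_\tau\mu(\tau)\operatorname{ext}_{\partial R}(\tau)\ge1/M$.

*Proof.* Take $O=(z,\varphi)$ from Lemma 5.1, and map all of $C$ to $z$. This is a homomorphism from $H$ to $\partial R$.

List the vertices outside $N(w)\cup\{w\}$ as $p_1,\dots,p_s$, with those of $C$ first. For $i=1,\dots,s$, replace the image of $p_i$ by a fresh sample $\xi_i$ from its conditional law given the current images of its neighbors. Each step preserves the joint law of $p_i$ and its neighbors. So the final map $\psi$ is still a homomorphism to $\partial R$.

Put $L=K^{k^2}$. We claim that
$$\langle\xi_i\mid O,\xi_{<i}\rangle\lesssim L\,\langle\xi_{<i}\mid O\rangle.\tag{4}$$
Let $o$ be the original image of $p_i$. Split the images of its neighbors into the tuple $X$ of those not yet resampled and the tuple $X'$ of the others. The left side of (4) is distributed as $\langle o\mid X,X'\rangle$. By Claim 4.2,
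$$\langle o\mid X,X'\rangle\lesssim\langle o,X\rangle\,\langle X'\mid o,X\rangle\lesssim\langle o,X\rangle\,\langle\xi_{<i}\mid O\rangle.$$
If $p_i\in C$, its neighborhood is independent, and item 3 of Lemma 5.1 gives $\langle o,X\rangle\lesssim L$. Otherwise, $p_i$ is not adjacent to $w$, so all its neighbors in $C$ have been resampled. Then $X$ is a subtuple of $\varphi_{N_F(p_i)}$, and item 4 gives the same bound. This proves (4).

By induction, (4) gives $\langle\xi_1,\dots,\xi_s\mid O\rangle\lesssim L^{2^s-1}$. The vertices that were not resampled are $w$ and $N(w)$, and the only edge inside $N(w)$ is $uv$. Item 3 therefore yields
$$\langle\psi\rangle\lesssim\langle z,\varphi_{N(w)}\rangle\,L^{2^s-1}\lesssim L^{2^s}\,r(z,\varphi_u,\varphi_v).$$
By item 1, $r(z,\varphi_u,\varphi_v)=\langle\psi_T\rangle$. Thus $\langle\psi_{V(H)\setminus T}\mid\psi_T\rangle\lesssim K^a$. Item 3 with $U=\emptyset$ gives $\langle z\rangle\lesssim K$, and by symmetry the same holds for each coordinate of $\psi_T$.

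Choose $c'_H$ so that, with probability at least $1/2$, these four densities are all at most $M/2$. Let $\mu$ be the law of $\psi_T$, restricted to the triples whose coordinates all have marginal density at most $M$. The first property is immediate. Applying (1) conditionally on $\psi_T=\tau$ gives
$$\frac12\le\sum_\tau\mu(\tau)\cdot\frac M2\operatorname{ext}_{\partial R}(\tau),$$
which is the second. ∎

## 6 An Algorithm for Almost All Triangles

In this section we prove Theorems 2 and 3. Both use the following procedure. We state it for an arbitrary family of triples, because Section 7 needs that generality.

**Lemma 6.1.** *Let $\mathcal C$ be a family of $3$-element subsets of $V$, accessed by membership queries. Let $Z\subseteq V$ be nonempty, $K\ge1$ and $1/n\le\delta\le1$. There is an algorithm that lists members of $\mathcal C$ using*
$$\tilde O\left(|Z|n^2/K+|Z|\,n\,\delta^{-2k^2}\right)$$
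*time and queries, and then reports success or failure. At any moment, let $R$ be the set of $(z,x,y)\in Z\times V\times V$ such that $\{z,x,y\}$ is an unlisted member of $\mathcal C$. With high probability:*

- *if it reports success, the final $R$ has density at most $3\delta$;*
- *if it reports failure, $R$ was $(K,\delta)$-spread at some moment.*

*Proof.* We keep the listed triples in a dictionary. With $O(\delta^{-1}\log n)$ samples, any fraction $f$ can be estimated to within $\max(f,\delta)/10$ with high probability. In the analysis we replace each inaccurate estimate by the true value. With high probability this changes nothing.

Let $\rho$ denote the current density of $R$, and put $\alpha=\delta^{k^2+k}/k^2$. Perform $\Theta(|Z|\alpha^{-1}\log n)$ rounds of the following steps, and report failure if they all finish.

1. **Measuring.** Compute an estimate $\hat\rho$ of $\rho$. If $\hat\rho<2\delta$, report success and halt.
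2. **Sampling a witness set.** Choose $z\in Z$, $s\in\{0,\dots,k-1\}$ and $x_1,\dots,x_s\in V$ uniformly. Compute $Y=\{y:(z,x_i,y)\in R\text{ for all }i\le s\}$. If $Y$ is empty, end the round.
3. **Testing.** For each $x\in V$, estimate the fraction $f_x$ of $y\in Y$ with $(z,x,y)\in R$. Select $x$ if the estimate is at least $K\hat\rho/2$.
4. **Scanning.** For each selected $x$ and each $y\in Y$, list $\{z,x,y\}$ if it belongs to $\mathcal C$.

**Correctness.** If step 1 halts, then $\rho\le3\delta$. Otherwise $\rho\ge\delta$ and $0.9\rho\le\hat\rho\le1.1\rho$. In that case every $x$ with $f_x\ge K\rho$ is selected, and every selected $x$ has $f_x\ge K\rho/3$.

Consider a round that does not halt and in which $R$ is not spread. For a tuple $(z,x_1,\dots,x_t)$, let $Y_s$ be the set that step 2 computes from $z,x_1,\dots,x_s$. For some $t\le k$, more than a $\delta^{k^2}$ fraction of the tuples have $|Y_t|>(K\rho)^tn$. Each such tuple has an index $s<t$ with
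$$|Y_{s+1}|>K\rho\,|Y_s|\qquad\text{and}\qquad|Y_{s+1}|\ge|Y_t|\ge\delta^kn.$$
So for one value of $s$, both inequalities hold for at least a $\delta^{k^2}/k$ fraction of the tuples $(z,x_1,\dots,x_{s+1})$. If step 2 draws the prefix $(z,x_1,\dots,x_s)$ of such a tuple, then $x_{s+1}$ is selected and its scan covers at least $\delta^kn$ triples of $R$. The round therefore removes at least
$$\frac1k\cdot\frac{\delta^{k^2}}k\cdot n\cdot\delta^kn=\alpha n^2$$
triples in expectation.

Let $d\in[0,1]$ be the decrease of $\rho$ in such a round. Conditionally on the past, $\mathbb E\,e^{-d}\le1-\mathbb E\,d/2\le e^{-\alpha/(2|Z|)}$. The decreases sum to at most $1$. So the probability that the first $N$ rounds are all of this kind is at most $e^{1-\alpha N/(2|Z|)}$. For our number of rounds, this is polynomially small.

**Analysis.** Steps 1–3 cost $\tilde O(n/\delta)$ per round. Since $k^2+k+1\le2k^2$, their total is within the second term of the bound. Step 4 makes at most $3/(K\rho)$ queries per triple removed, which is $3|Z|n^2d/(K\rho)$ in one round. Every scanning round starts with $\rho\ge\delta$, so the sum of $d/\rho$ over all rounds is at most $1+\ln(1/\delta)$. This gives the first term. ∎

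*Proof of Theorem 2.* If $H$ is triangle-free, add a disjoint triangle. This preserves the degree bound and increases $k$ by $3$. If $n<c_H(\delta/2)^{-k^2}$, brute force meets the stated time bound.

Otherwise, put $K=m^{1/(2\Delta^2)}$. For each given vertex $z$, run Lemma 6.1 separately on the triangles of $G$, with $Z=\{z\}$ and parameter $\delta/2$. On success, at most $\delta n^2$ triangles through $z$ are missing. On failure, list all triangles through $z$ in $O(n^2)$ time.

With high probability, failure occurs only at $(K,\delta/2)$-spread vertices. By Lemma 5.2 there are $O(K^{2\Delta^2-1})=O(m/K)$ of them. The total time is $\tilde O(mn^2/K+mn\,\delta^{-O(k^2)})$. ∎

*Proof of Theorem 3.* Here $H$ is triangle-free, and we apply Lemmas 5.3 and 6.1 to $H+K_3$. For this pattern, $\operatorname{ext}_G(\tau)$ is the fraction of maps $V(H)\to V$ that are homomorphisms. It is at most $\gamma+k^2/n\le2k^2\gamma$.

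Choose $K$ so that $M=c'_HK^a$ equals $1/(3k^2\gamma)$. If $K<1$, then $\gamma=\Omega(1)$ and brute force suffices. Otherwise, Lemma 5.3 shows that no symmetric set of triangles of $G$ is $(K,\delta)$-spread, for any $\delta$.

Run Lemma 6.1 with $Z=V$ and $\delta=n^{-1/(4(k+3)^2)}$. The set $R$ is symmetric throughout, so with high probability the algorithm reports success. It misses at most $\delta n^3$ triangles and takes $\tilde O(\gamma^{1/a}n^3+n^{2.5})$ time. ∎

## 7 The Reduction to Counting Orthogonal Vectors

### 7.1 A low-dimensional hull

For a graph $\Gamma$ on $V$ and $\mathbf x\in V^t$, let $c_\Gamma(\mathbf x)$ be the fraction of vertices adjacent in $\Gamma$ to every coordinate of $\mathbf x$. *Deleting a rectangle* $X\times Y$ means deleting every edge $xy$ with $x\in X$ and $y\in Y$. We write $(\cdot)_+$ for the positive part.

**Lemma 7.1.** *Let $K\ge1$ and $K^k/n\le\lambda\le1$. In $\tilde O(n^2K^{2k}/\lambda^2)$ time, one can delete $O(K^k/\lambda)$ rectangles from the complete graph on $V$ so that, with high probability, the remaining graph $G'$ and the graph $G_0=G\cap G'$ satisfy the following.*

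- *At most $n^2/K$ edges of $G$ are missing from $G'$.*
- *For every $1\le t\le k$,*
$$\mathbb E_{\mathbf x\in V^t}\left(c_{G'}(\mathbf x)-K^tc_{G_0}(\mathbf x)\right)_+\le\lambda.\tag{5}$$

*Proof.* Start with $G'$ complete, and put $\beta=\lambda/(k^3K^k)$. In one *trial*, choose $t\in[k]$, then $s\in[t]$, and then $x_i\in V$ for $i\in[t]\setminus\{s\}$, all uniformly. With respect to the current $G'$ and $G_0$, compute
$$Y=\bigcap_{i<s}N_{G_0}(x_i)\cap\bigcap_{i>s}N_{G'}(x_i),\qquad X=\{x:|N_{G'}(x)\cap Y|>K\,|N_{G_0}(x)\cap Y|\}.$$
The *gain* of the trial is $\sum_{x\in X}|N_{G'}(x)\cap Y|$. If the gain is at least $\beta n^2/2$, delete $X\times Y$. Stop after $\Theta(\beta^{-1}\log n)$ consecutive trials without a deletion.

**Analysis.** The gains of the deletions count distinct ordered pairs, so they sum to at most $n^2$. Hence there are at most $2/\beta$ deletions. Each trial takes $O(n^2)$ time, which gives the time bound.

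**Correctness.** By the definition of $X$, the number of edges of $G$ lost in a deletion is at most its gain divided by $K$. This proves the first property.

Suppose that (5) currently fails for some $t$. For $\mathbf x\in V^t$ and $0\le s\le t$, let
$$Y_s=\bigcap_{i\le s}N_{G_0}(x_i)\cap\bigcap_{i>s}N_{G'}(x_i).$$
Then
$$c_{G'}(\mathbf x)-K^tc_{G_0}(\mathbf x)=\frac1n\sum_{s=1}^tK^{s-1}\left(|Y_{s-1}|-K|Y_s|\right).$$
So for some $s$ we have $\mathbb E\,(|Y_{s-1}|-K|Y_s|)_+\ge\lambda n/(kK^k)$. For this $t$ and $s$, the gain is at least the sum of $(|Y_{s-1}|-K|Y_s|)_+$ over all $x_s\in V$.

The pair $(t,s)$ is chosen with probability at least $1/k^2$, so the expected gain is at least $\beta n^2$. The gain never exceeds $n^2$, so a deletion occurs with probability at least $\beta/2$. Thus, with high probability, the procedure does not stop while (5) fails. ∎

The next lemma transfers counts from $G'$ back to $G$. We define $\operatorname{ext}$ for any pattern $J$ with a set of roots $T'$ in the same way as for $H$ and $T$.

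**Lemma 7.2.** *Suppose that (5) holds. Let $J$ have at most $k$ vertices, and suppose that every vertex outside $T'\subseteq V(J)$ has at most one neighbor in $T'$. Let $\mu$ be a measure on $V^{T'}$ of total mass at most $1$ that gives each vertex mass at most $M/n$ in each coordinate, where $M\ge1$. Then*
$$\sum_\tau\mu(\tau)\operatorname{ext}_{G'}(\tau)\le K^{k^2}\Big(\sum_\tau\mu(\tau)\operatorname{ext}_G(\tau)+kM\lambda\Big).$$

*Proof.* Give the maps $V(J)\to V$ the product of $\mu$ on the roots and the uniform probability measure on the other vertices $p_1,\dots,p_s$. Let $f_i$ be the measure of the maps that send the edges touching $p_1,\dots,p_i$ to $G_0$, and all other edges not inside $T'$ to $G'$.

The conditions that $f_{i-1}$ and $f_i$ place on edges not touching $p_i$ are identical. Fix images of the other vertices that meet these conditions, and let $\mathbf x$ be the tuple of images of the neighbors of $p_i$. The fraction of valid images for $p_i$ is at most $c_{G'}(\mathbf x)$ in $f_{i-1}$, and is exactly $c_{G_0}(\mathbf x)$ in $f_i$.

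At most one coordinate of $\mathbf x$ comes from a root, so the measure induced on $\mathbf x$ is at most $M$ times uniform. By (5), $f_{i-1}\le K^kf_i+M\lambda$. Iterating this at most $k$ times and using $G_0\subseteq G$ proves the lemma. ∎

### 7.2 Proof of Theorem 1

We may assume that $n$ is large. If the #OV algorithm is randomized, we amplify it by repetition. Let $\kappa>0$ be a small constant, to be fixed at the end, and set
$$K=n^\kappa,\quad M=c'_HK^a,\quad\sigma=\frac1{4MK^{k^2}},\quad\lambda=\frac{\sigma^2}k,\quad\delta=n^{-1/(4k^2)},\quad g=\lfloor\delta^{-1/3}\rfloor.$$
The quantities $M$, $1/\sigma$ and $1/\lambda$ are all $K^{O(1)}$, while $\delta$ and $g$ do not depend on $\kappa$. The algorithm is as follows.

1. **The hull.** Compute $G'$ by Lemma 7.1. For each edge of $G$ missing from $G'$, list its triangles by brute force.
2. **The candidates.** Sample $N=\Theta(\sigma^{-1}\log n)$ uniform maps $\chi:V(H)\setminus T\to V$. Keep those that are injective and send the edges of $H-T$ to edges of $G$.
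   - A vertex $x$ *fits* the role $p\in T$ under $\chi$ if it lies outside the image of $\chi$ and is adjacent in $G$ to all of $\chi(N(p)\setminus T)$.
   - Three distinct vertices are *unsafe* if, under some kept $\chi$, they fit the three roles in some order.
   - A *candidate* is a triangle of $G'$ that is not unsafe.
3. **Listing almost all candidates.** Run Lemma 6.1 on the family of candidates, with $Z=V$ and parameters $K,\delta$.
4. **Finding the rest.** Partition $V$ into $\lceil n/g\rceil$ blocks of size at most $g$. For each $z\in V$ and each pair of distinct blocks $P,Q$, use #OV to count the pairs $(x,y)\in P\times Q$ for which $\{z,x,y\}$ is a candidate. If step 3 listed fewer, scan $\{z\}\times P\times Q$. Also scan $\{z\}\times P\times P$ for every $z$ and $P$.
5. **Output.** Report every candidate that is a triangle of $G$.

**The #OV instances.** Fix $z$, $P$ and $Q$. The two lists are indexed by $x\in P\cap N_{G'}(z)$ and $y\in Q\cap N_{G'}(z)$.

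Each deleted rectangle $X\times Y$ contributes two coordinates. In the first, the bits of $x$ and $y$ indicate $x\in X$ and $y\in Y$. In the second, they indicate $x\in Y$ and $y\in X$.

Each kept $\chi$ contributes one coordinate for each assignment of the three roles to $(z,x,y)$ in which $z$ fits its role. The bits of $x$ and $y$ indicate whether they fit theirs.

The vectors of $x$ and $y$ are orthogonal exactly when $\{z,x,y\}$ is a candidate. The dimension is $D=O(K^k/\lambda+N)=\tilde O(K^{O(1)})$.

**Correctness.** An unsafe triangle of $G$ would extend to a copy of $H$, so there is none. Hence every triangle of $G$ is either listed in step 1 or is a candidate. Steps 3 and 4 together list every candidate.

**Analysis.** We need two claims, both valid with high probability when $\kappa$ is small enough.

**Claim 7.3.** *No symmetric set of ordered candidates is $(K,\delta)$-spread.*

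*Proof.* Suppose that $R$ is such a set. Then $\partial R\subseteq G'$. Lemma 5.3 gives a measure $\mu$ on $R$ with $\sum_\tau\mu(\tau)\operatorname{ext}_{G'}(\tau)\ge1/M$. By Lemma 7.2,
$$\sum_\tau\mu(\tau)\operatorname{ext}_G(\tau)\ge\frac1{MK^{k^2}}-kM\lambda=4\sigma-M\sigma^2\ge3\sigma.$$
So some $\tau\in R$ has $\operatorname{ext}_G(\tau)\ge3\sigma$. At most a $k^2/n\le2\sigma$ fraction of the maps $\chi$ fail to be injective together with $\tau$. Hence at least a $\sigma$ fraction of all maps $\chi$ would make $\tau$ unsafe.

By a union bound over the $n^3$ triples, step 2 samples such a map for every triple with this property. So $\tau$ is unsafe, contradicting that it is a candidate. ∎

**Claim 7.4.** *The graph $G'$ has at most $\sigma n^3/K$ triangles.*

*Proof.* The density of ordered triangles in $G$ is $O(n^{-1/k^2})\le\sigma^2$. Apply Lemma 7.2 to $J=K_3$, with no roots and with $1$ in place of $M$. The density of ordered triangles in $G'$ is then at most $K^{k^2}(\sigma^2+k\lambda)=\sigma/(2M)\le\sigma/K$. ∎

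To answer a membership query, we first check in constant time whether the triple is a triangle of $G'$. If it is, we test in $O(N)$ time whether it is unsafe, and store the answer. By Claim 7.4, all these tests together take $\tilde O(n^3/K)$ time. Apart from them, each query costs $\tilde O(1)$.

Step 1 takes $\tilde O(n^2K^{O(1)}+n^3/K)$ time, and step 2 takes $\tilde O(N)$.

Step 3 takes $\tilde O(n^3/K+n^{2.5})$ time. By Claim 7.3 it reports success, so it misses at most $3\delta n^3$ ordered candidates.

In step 4, one pass over the list gives the number of listed candidates for every $(z,P,Q)$. The $O(n^3/g^2)$ calls to #OV, including the construction of their inputs, take $\tilde O(n^3g^{-\eta}D^b)$ time. Every scan of two distinct blocks contains a missed candidate, so these scans take $\tilde O(\delta n^3g^2)=\tilde O(n^3/g)$ time. The scans inside blocks take $\tilde O(n^2g)$ time. Step 5 is linear in the number of candidates.

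The total is
$$\tilde O\left(\frac{n^3}K+n^2K^{O(1)}+n^{2.5}+\frac{n^3K^{O(b)}}{g^\eta}\right).$$
Since $g$ is a fixed positive power of $n$, this is $n^{3-\Omega(1)}$ once $\kappa$ is small enough in terms of $H$, $\eta$ and $b$. ∎

## 8 Conclusions

Every admissible pattern imposes structure that a combinatorial algorithm can exploit at a polynomial scale. In an $H$-free graph, a family of candidate triangles can be listed with a polynomial saving until very few remain. The same holds for the triangles of a lopsided instance.

What is left of the Dichotomy Hypothesis is to find those last few candidates. Theorem 1 does this with a general #OV algorithm, but the instances it creates are special. When $H$ is triangle-free, step 2 keeps no map, so the candidates are exactly the triangles of the single low-dimensional graph $G'$. A combinatorial way to verify that a given list contains all its triangles, block by block and with a polynomial saving, would prove the hypothesis for all triangle-free admissible patterns.

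**Other open questions.** Can #OV be replaced in Theorem 1 by the decision version of OV? Does Lemma 5.3 hold when the pattern outside $T$ is itself a triangle, that is, must the shadow of a symmetric $(K,\delta)$-spread set have triangle density $K^{-O(1)}$? If so, the proof of Theorem 1 would reduce Triangle Detection in general graphs to #OV.
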